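\documentclass{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of almost reducibility for ultradifferentiable\\
quasiperiodic $SL(2,\R)$-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
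\maketitle

\noindent\textbf{Abstract:}
We give a short, self-contained proof of a theorem of Chatal and Chavaudret: under the Brjuno--R\"ussmann condition adapted to the weight, ultradifferentiable quasiperiodic $SL(2,\R)$-cocycles near a constant are quantitatively almost reducible in a fixed class. The resonant harmonic is kept in the normal form instead of being rotated away. Each step of the iteration then consists of one explicit conjugation and one application of the contraction principle.

\section{Introduction}

\subsection{Presentation of the result}

Fix $d\geq1$ and $\omega\in\R^d$, and write $\T^d=\R^d/\Z^d$ and $2\T^d=\R^d/2\Z^d$. A map $S:\T^d\to sl(2,\R)$, which we call a \emph{system}, generates a quasiperiodic cocycle through the equation
\[
\frac{\mathrm d}{\mathrm dt}X^t(\theta)=S(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=Id .
\]
The standard example comes from the Schr\"odinger equation with a quasiperiodic potential. We say that a map $W:2\T^d\to GL(2,\R)$ \emph{conjugates $S$ to $S'$} if
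\[
\dw W=SW-WS',
\]
where $\dw$ is the derivative in the direction $\omega$. A system is \emph{reducible} if an $SL(2,\R)$-valued map conjugates it to a constant. It is \emph{almost reducible} if it can be conjugated to reducible systems up to arbitrarily small errors.

\medskip
\textbf{Ultra-differentiability:} Let $\Lambda:[0,+\infty[\,\to[0,+\infty[$ be increasing, differentiable and subadditive. Write $|k|=\sum_j|k_j|$, and let $\|\cdot\|$ be the largest modulus of the entries of a matrix. For $r>0$, the class $U_r$ consists of the maps $F$ such that
\[
|F|_r=\sum_k\|\hat F(k)\|\,e^{2\pi r\Lambda(|k|)}<\infty .
\]
The sum is over $\Z^d$ for maps on $\T^d$, and over $\frac12\Z^d$ for maps on $2\T^d$. The weights $\Lambda(t)=t^\nu$ give the analytic class ($\nu=1$) and the Gevrey classes ($0<\nu<1$); differentiability of $\Lambda$ will only be used for large $t$.

\medskip
\textbf{Non-resonance condition on the frequency:} We assume that
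\begin{equation}\label{eq:arith}
|\langle k,\omega\rangle|\geq\frac{\kappa}{\Psi(|k|)}\qquad\text{for all }k\in\Z^d\setminus\{0\},
\end{equation}
where $0<\kappa<1$ and $\Psi$ is an increasing function with $\Psi(t)\geq t$ which satisfies the $\Lambda$-Brjuno--R\"ussmann condition
\begin{equation}\label{eq:BR}
\lim_{t\to+\infty}\frac{\log\Psi(t)}{\Lambda(t)}=0,\qquad
\int_1^{+\infty}\frac{\Lambda'(t)\log\Psi(t)}{\Lambda(t)^2}\,dt<+\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $r_0>0$, $0<\gamma\leq\frac18$ and $s=\gamma r_0/256$. Let $\eps_0>0$ be small enough, depending only on $\gamma,\kappa,\Lambda,\Psi,r_0$. Suppose that $A_0\in sl(2,\R)$ and $F_0\in U_{r_0}(\T^d,sl(2,\R))$ satisfy
\[
\|A_0\|\leq\eps_0^{-\gamma/2},\qquad |F_0|_{r_0}\leq\eps_0 .
\]
Then to every $\eps\in\,]0,\eps_0]$ one can associate
\[
A_\eps\in sl(2,\R),\qquad \bar A_\eps,\bar F_\eps\in U_s(\T^d,sl(2,\R)),\qquad \psi_\eps\in U_s(2\T^d,SL(2,\R))
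\]
in such a way that
\begin{enumerate}
\item $A_0+F_0=\bar A_\eps+\bar F_\eps$,
\item $\psi_\eps$ conjugates $\bar A_\eps$ to $A_\eps$, and $|\psi_\eps^{\pm1}|_s\leq\eps^{-\gamma}$,
\item $|\bar F_\eps|_s\leq\eps$,
\end{enumerate}
and that one of the following holds:
\begin{itemize}
\item[(a)] for all small $\eps$, $\bar F_\eps=0$ and $\psi_\eps,A_\eps$ do not depend on $\eps$, so that $A_0+F_0$ is reducible in $U_s$;
\item[(b)] $\|A_\eps\|\leq\eps$ for a sequence of values of $\eps$ tending to $0$.
\end{itemize}
\end{theorem}

This contains the main theorem of Chatal and Chavaudret \cite[Theorem 1.2]{CC}. In their statement $\eps_0$ may depend on $A_0$. It asks for an exponent $\zeta\in\,]0,\frac18[$, parameters $r_\eps$ with a positive limit, and maps $Z_\eps\in U_{r_\eps}(\T^d,SL(2,\R))$ conjugating $A_0+F_0$ to $\bar A_\eps+\bar F_\eps$, where $\psi_\eps$ reduces $\bar A_\eps$ to $A_\eps$ and
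\[
|Z_\eps^{\pm1}-Id|_{r_\eps}\leq\eps_0^{9/10},\qquad |\psi_\eps|_{r_\eps}\leq\eps^{-\zeta/2},\qquad |\bar F_\eps|_{r_\eps}\leq\eps .
\]
It also asks that either $\psi_\eps$ be eventually independent of $\eps$, or $\|A_\eps\|\leq\kappa\eps^\zeta$ for arbitrarily small $\eps$. For any prescribed $\zeta$, all of this follows from Theorem \ref{thm:main} with
\[
\gamma=\zeta/2,\qquad r_\eps=s,\qquad Z_\eps=Id,
\]
on taking $\eps_0$ so small that $\|A_0\|\leq\eps_0^{-\gamma/2}$. (No $Z_\eps$ is needed because the conjugations close to the identity are included in $\psi_\eps$.) The choice $\gamma=\zeta$ gives the conclusions of the variant \cite[Theorem 12.1]{CC}, which is uniform in $\|A_0\|\leq\eps_0^{-\zeta/2}$.

\subsection{Discussion}

The removal of resonances by rotations goes back to Moser and P\"oschel \cite{MP}. Eliasson \cite{E92,E01} used it to prove almost reducibility for analytic systems with a Diophantine frequency, on strips whose width tends to zero. Chavaudret \cite{C} obtained a fixed analytic or Gevrey class. For reducibility under a non-resonance assumption on the rotation number, the Brjuno--R\"ussmann condition was reached by Chavaudret and Marmi \cite{CM}. Condition \eqref{eq:BR} was then used by Bounemoura, Chavaudret and Liang \cite{BCL}. The theorem of \cite{CC} makes no assumption on the rotation number.

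The shortest route to almost reducibility in a fixed class that we know of is the scheme of Leguil, You, Zhao and Zhou \cite{LYZZ} and of Cai, Chavaudret, You and Zhou \cite{CCYZ}, for Diophantine frequencies. It rests on a lemma of Hou and You \cite[Lemma 3.1]{HY}, which removes all non-resonant harmonics at once. Recently Wang and You \cite{WY} treated one-frequency discrete cocycles in weighted Fourier algebras, with weights that need not be monotone. Their arithmetic condition corresponds to $\log\Psi=O(\Lambda^\nu)$ with $\nu<1$, which is stronger than \eqref{eq:BR}.

Several ingredients below are borrowed. Lemma \ref{lem:ind} is a version of the Hou--You lemma, which is proved in \cite{CCYZ} by the implicit function theorem. We conjugate by $Id+Y$, as in \cite{BCL}, so that the equation to be solved is only quadratic. The complex coordinates and the diagonalization of an elliptic matrix in Lemma \ref{lem:res} are standard; see \cite{HY}. Perturbing a reducible system rather than a constant one is the point of view of \cite{C,CC}. Conjugations factored as a tame map times a rotation are used by Ge, You and Zhou \cite{GYZ}. Consecutive resonant steps are compared in \cite{E92} and in the KAM normal form of Karaliolios \cite{K}. We use no result of these papers without proof.

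\subsection{Comments on the proof}

In the usual schemes, a resonance at $m\in\Z^d$ is removed by a rotation. This shifts the harmonics of the perturbation and may multiply its norm by $e^{2\pi r\Lambda(|m|)}$. A second, much larger truncation order is then needed to win this factor back, and the two orders have to be balanced against the arithmetic condition.

Here no rotation is performed during the iteration. The unperturbed part is allowed to carry one harmonic $m$, of arbitrary phase, and its cohomological equation is solved by a closed formula. When a new resonance appears, we diagonalize the unperturbed part and change the label $m$. The cost is only a power of the small divisor. In the notation introduced below, one step reads
\[
i\rho_m+B+F\ \xrightarrow[\text{Lemma \ref{lem:res}}]{P}\
i\rho_{m'}+B'+P^{-1}FP\ \xrightarrow[\text{Lemma \ref{lem:ind}}]{E}\
i\rho_{m'}+B^++F^+ ,
\]
where $F^+$ has only harmonics of high order. All maps are defined on $\T^d$, and the total loss of regularity is controlled directly by the integral in \eqref{eq:BR}. A single rotation, applied at the very end, makes the unperturbed part constant.

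Compared with \cite{CC}, there is no inner loop of Newton steps, no distinction between diagonalizable, nilpotent and zero matrices, and no bookkeeping of periods. The list of smallness conditions is replaced by \eqref{eq:small}. Compared with \cite{LYZZ,CCYZ}, there is one truncation scale instead of two, and the same estimate of the remainder serves for resonant and non-resonant steps.

\begin{remark}
The balance between the two orders is a real difficulty. In the arXiv version of \cite{CC} it relies on Lemma 6.4. That lemma asserts that if $\alpha$ is resonant at an order at most $RN$, with $R\geq2$, then $|\alpha-\pi\langle l,\omega\rangle|\leq\kappa/(2\Psi(3RN))$ for some $l\in\Z^d$ with $|l|\leq N$. This fails for $\alpha=\pi\langle k,\omega\rangle$ with $|k|=N+1$, since the left-hand side is then at least $\pi\kappa/\Psi(2N+1)$. The proof below needs no statement of this kind.
\end{remark}

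\section{Notations}

We write
\[
e_k(\theta)=e^{2i\pi\langle k,\theta\rangle},\qquad \rho_k=\pi\langle k,\omega\rangle,\qquad\text{so that}\quad \dw e_k=2i\rho_ke_k .
\]
Identify $\R^2$ with $\C$, and let $\sigma$ be complex conjugation. Every real $2\times2$ matrix is uniquely of the form $f+g\sigma:z\mapsto fz+g\bar z$, with $f,g\in\C$. Thus $1$ is the identity, $i$ is the quarter turn, and
\[
\sigma f=\bar f\sigma,\qquad \tr(f+g\sigma)=2\re f,\qquad \det(f+g\sigma)=|f|^2-|g|^2 .
\]
If the determinant is $1$, the inverse is $\bar f-g\sigma$.

Set $\lambda(0)=0$ and $\lambda(k)=\Lambda(|k|)$ for $k\neq0$. For complex functions $f,g$ on $\T^d$ or $2\T^d$, let
\[
\|f\|_r=\sum_k|\hat f(k)|e^{2\pi r\lambda(k)},\qquad \|f+g\sigma\|_r=\|f\|_r+\|g\|_r .
\]
Since $\lambda$ is even and subadditive, this is a Banach algebra norm, with $\|1\|_r=1$. Moreover $\|W^{-1}\|_r=\|W\|_r$ when $\det W=1$. Up to sign, the entries of $f+g\sigma$ are $\re(f\pm g)$ and $\im(f\pm g)$. Hence, for $r\leq r_0$, any map $F$ and any constant matrix $A$,
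\begin{equation}\label{eq:equiv}
C^{-1}|F|_r\leq\|F\|_r\leq C|F|_r,\qquad \|A\|\leq\|A\|_r\leq4\|A\|,\qquad\text{where } C=4e^{2\pi r_0\Lambda(0)} .
\end{equation}
If $F$ has no harmonic of order $|k|\leq N$, then
\begin{equation}\label{eq:tail}
\|F\|_t\leq e^{-2\pi(r-t)\Lambda(N)}\|F\|_r\qquad(0<t\leq r).
\end{equation}
By \eqref{eq:BR} and $\Psi(t)\geq t$, we have $\log t=o(\Lambda(t))$. So $\Lambda$ is unbounded, and convergence in any $U_r$ implies convergence in $\mathcal C^1$.

Conjugations compose by multiplication. If $W$ conjugates $S$ to $S'$, it conjugates $S+F$ to $S'+W^{-1}FW$. If in addition $\det W=1$, then $\tr S'=\tr S$.

\section{Normal forms}

For $m\in\Z^d$, let
\[
\NF_m=\{\,ia+be_m\sigma\ :\ a\in\R,\ b\in\C\,\}.
\]
In particular $\NF_0=sl(2,\R)$, and $i\R\subset\NF_m$ for every $m$. A \emph{normal form} is a pair $(m,B)$ with $B\in\NF_m$. It stands for the system $i\rho_m+B$.

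The rotation $e_{m/2}:2\T^d\to SL(2,\R)$ satisfies
\begin{equation}\label{eq:rot}
\dw e_{m/2}=i\rho_me_{m/2},\qquad e_{m/2}^{-1}\,(f+ge_m\sigma)\,e_{m/2}=f+g\sigma .
\end{equation}
So, for $B=ia+be_m\sigma$, it conjugates $i\rho_m+B$ to the constant $ia+b\sigma$. Note also that $\det B=a^2-|b|^2$ is constant, and that $B^2=-\det B$.

\section{Choice of parameters and smallness of the perturbation}

Let $\eps_n=\eps_0^{4^n}$ for $n\geq0$, and let $N_n$ be the largest solution of
\begin{equation}\label{eq:N}
e^{-2\pi r_0\Lambda(N_n)}=\eps_{n+1}^4 .
\end{equation}
These numbers exist when $\eps_0$ is small, and $N_0\to\infty$ as $\eps_0\to0$. Since $\Lambda(4N_n)\leq4\Lambda(N_n)=\Lambda(N_{n+1})$, we have $4N_n\leq N_{n+1}$. Put
\[
M=5\eps_0^{-\gamma/2},\qquad \eta_n=\frac{\kappa}{\Psi(4N_n)},\qquad K_n=\frac M{\eta_n},
\]
and define $\tau_n$ and $r_n$ by
\[
K_n=\eps_n^{-\tau_n},\qquad r_{n+1}=r_n-\tfrac32r_0\tau_{n+1}.
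\]

\begin{lemma}
If $\eps_0$ is small enough, depending only on $\gamma,\kappa,\Lambda,\Psi,r_0$, then
\begin{equation}\label{eq:small}
N_0\geq1,\qquad 4C\leq\eps_0^{-\gamma/8},\qquad \sum_{n\geq0}\tau_n\leq\tfrac34\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Since $\Psi$ increases and $\Lambda(N_{n+1})=4\Lambda(N_n)$,
\[
\int_{N_n}^{N_{n+1}}\frac{\Lambda'(t)\log\Psi(t)}{\Lambda(t)^2}\,dt\geq\frac34\,\frac{\log\Psi(N_n)}{\Lambda(N_n)} .
\]
Now $\log K_n\leq\log(M/\kappa)+\log\Psi(N_{n+1})$ and $|\log\eps_n|=4^n|\log\eps_0|=\pi r_0\Lambda(N_{n+1})/32$. Therefore
\[
\sum_{n\geq0}\tau_n\leq\frac43\Big(\frac\gamma2+\frac{\log(5/\kappa)}{|\log\eps_0|}\Big)
+\frac{128}{3\pi r_0}\int_{N_1}^{+\infty}\frac{\Lambda'(t)\log\Psi(t)}{\Lambda(t)^2}\,dt .
\]
By \eqref{eq:BR}, the right-hand side tends to $\frac23\gamma$ as $\eps_0\to0$.
\end{proof}

From now on \eqref{eq:small} is assumed; no other condition on $\eps_0$ will be needed. It implies that $\eps_0\leq1/100$ and $M\geq100$, and that
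\begin{equation}\label{eq:cons}
K_n\geq100\cdot4^n,\qquad K_0K_1\cdots K_n\leq\eps_n^{-3\gamma/4},\qquad r_n\geq\big(1-\tfrac98\gamma\big)r_0\geq s+\tfrac12r_0 .
\end{equation}
In the next three sections $n$ is fixed, and $N,\eta,K,r$ stand for $N_n,\eta_n,K_n,r_n$. By \eqref{eq:arith},
\begin{equation}\label{eq:div}
|\rho_k|\geq2\eta\qquad(k\in\Z^d,\ 0<|k|\leq4N).
\end{equation}

\section{Elimination of resonances}

\begin{definition}
A normal form $(m,B)$ is \emph{non-resonant} (at step $n$) if $|m|\leq3N$ and
\[
|\det B-\rho_k^2|\geq\eta^2\qquad\text{for all }k\in\Z^d\text{ with }0<|k|\leq N+|m| .
\]
Otherwise it is \emph{resonant}.
\end{definition}

\begin{lemma}\label{lem:res}
Let $(m,B)$ be resonant, with $|m|\leq N$, $B=ia+be_m\sigma$ and $\|B\|_r\leq M$. Then $a\neq0$, and there are a non-resonant normal form $(m',B')$ and a map $P\in U_r(\T^d,SL(2,\R))$ conjugating $i\rho_m+B$ to $i\rho_{m'}+B'$, such that
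\[
B'\in i\R,\qquad \|B'\|_r\leq\|B\|_r,\qquad \|P\|_r\leq K .
\]
Moreover, if $x=\|be_m\|_s/|a|$ is at most $\frac12$, then $\|P-1\|_s\leq2x$.
\end{lemma}

\begin{proof}
There is $k$ with $0<|k|\leq2N$ and $|\det B-\rho_k^2|<\eta^2$. By \eqref{eq:div}, $a^2-|b|^2=\det B>3\eta^2$. Let $\alpha$ be the square root of $\det B$ which has the sign of $a$, so that $\eta\leq|\alpha|\leq|a|$. Replacing $k$ by $-k$ if necessary, we may assume that $\rho_k$ has this sign too. Then $|\alpha-\rho_k|<\eta^2/|\alpha+\rho_k|\leq\eta/2$. Set
\[
m'=m+k,\qquad B'=i(\alpha-\rho_k).
\]
We have $|m'|\leq3N$ and $0\leq\det B'\leq\eta^2/4$, so $(m',B')$ is non-resonant by \eqref{eq:div}. Also $\|B'\|_r\leq|a|\leq\|B\|_r$.

Let $u=ib/(a+\alpha)$. Then $1-|u|^2=2\alpha/(a+\alpha)\in\,]0,1]$, and we define
\[
P=\frac{1+ue_m\sigma}{\sqrt{1-|u|^2}} .
\]
This map satisfies $\det P=1$ and $\dw P=[i\rho_m,P]$. It also satisfies $BP=P\,i\alpha$, because $ia+b\bar u=i\alpha$ and $iau+b=-i\alpha u$. Hence it conjugates $i\rho_m+B$ to $i\rho_m+i\alpha=i\rho_{m'}+B'$. Finally,
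\[
\|P\|_r\leq\frac{1+\|ue_m\|_r}{1-|u|^2}=\frac{|\alpha|+\|B\|_r}{2|\alpha|}\leq\frac M\eta=K,
\]
and if $x\leq\frac12$, then $|u|\leq\|ue_m\|_s\leq x$ gives $\|P-1\|_s\leq\frac{1+x}{\sqrt{1-x^2}}-1\leq2x$.
\end{proof}

\section{Cohomological equation}

Let $(m,B)$ be a normal form. Any $H\in U_r(\T^d,gl(2,\R))$ can be written $H=f+ge_m\sigma$. Let $\Pi H$ be obtained by keeping, in both $f$ and $g$, only the harmonics $0<|k|\leq N+|m|$. The projections $\Pi$ and $1-\Pi$ do not increase any of the norms $\|\cdot\|_t$.

\begin{lemma}\label{lem:coh}
Let $(m,B)$ be non-resonant, with $\|B\|_r\leq M$. There is a real-linear operator $T$ from $U_r(\T^d,gl(2,\R))$ to the range of $\Pi$ such that
\[
\dw(TH)-[i\rho_m+B,TH]=\Pi H,\qquad \|TH\|_t\leq K^3\|H\|_t\quad(0<t\leq r).
\]
\end{lemma}

\begin{proof}
Let $D=\dw-[i\rho_m,\cdot\,]$, $\beta=[B,\cdot\,]$ and $\Delta=\det B$. By \eqref{eq:rot}, the substitution $f+ge_m\sigma\mapsto f+g\sigma$ turns $D$ into $\dw$, $\beta$ into the bracket with a constant matrix, and $\Pi$ into an entrywise Fourier truncation. So these three operators commute. From $B^2=-\Delta$ we get $\beta^3=-4\Delta\beta$, whence
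\[
(D-\beta)(D^2+4\Delta+D\beta+\beta^2)=D(D^2+4\Delta).
\]
The operators $D$ and $D^2+4\Delta$ multiply $\hat f(k)$ and $\hat g(k)$ by $2i\rho_k$ and by $4(\Delta-\rho_k^2)$ respectively. By \eqref{eq:div} and non-resonance, they are invertible on the range of $\Pi$, and their inverses have norms at most $1/(4\eta)$ and $1/(4\eta^2)$ for every $\|\cdot\|_t$. Thus
\[
T=\big(D^{-1}+(\beta+D^{-1}\beta^2)(D^2+4\Delta)^{-1}\big)\Pi
\]
satisfies $(D-\beta)T=\Pi$. For $t\leq r$ the norm of $\beta$ is at most $2M=2K\eta$, so that of $T$ is at most $(1+K)^2/(4\eta)\leq K^3$.
\end{proof}

\section{Inductive lemma}

\begin{lemma}\label{lem:ind}
Let $(m,B)$ be non-resonant, with $\|B\|_r\leq M$, and let $F\in U_r(\T^d,sl(2,\R))$ satisfy $\|F\|_r\leq K^{-4}$. Then some $E\in U_r(\T^d,SL(2,\R))$ conjugates $i\rho_m+B+F$ to $i\rho_m+B^++F^+$, where
\begin{enumerate}
\item $B^+\in\NF_m$, and $F^+\in U_r(\T^d,sl(2,\R))$ has no harmonic of order $\leq N$;
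\item for all $0<t\leq r$,
\[
\|E-1\|_t\leq K^4\|F\|_t,\qquad \|B^+-B\|_t+\|F^+\|_t\leq2\|F\|_t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=K^3\|F\|_r\leq1/100$. On the ball $\|H\|_r\leq2\|F\|_r$ of $U_r(\T^d,gl(2,\R))$ we have $\|TH\|_r\leq2\delta$. So, on this ball, the map
\[
H\longmapsto F+F\,(TH)-(TH)(H-\Pi H)
\]
is bounded by $(1+6\delta)\|F\|_r$ and is $5\delta$-Lipschitz. It therefore has a fixed point $H$ there. Put $Y=TH$ and $G=H-\Pi H$. Since $\|Y\|_t\leq\|Y\|_r\leq1/50$, the equation $H=F+FY-YG$ gives $\|H\|_t\leq\|F\|_t+\frac1{50}(\|F\|_t+\|H\|_t)$. Hence
\[
\|G\|_t\leq\|H\|_t\leq2\|F\|_t,\qquad \|Y\|_t\leq2K^3\|F\|_t .
\]
By Lemma \ref{lem:coh},
\[
\dw Y-[i\rho_m+B,Y]=H-G=F(1+Y)-(1+Y)G .
\]
This says that $1+Y$ conjugates $i\rho_m+B+F$ to $i\rho_m+B+G$.

It remains to normalize the determinant. The real function $q=\det(1+Y)$ satisfies $\|q-1\|_t\leq3\|Y\|_t$. The binomial series defines $q^{-1/2}\in U_r$, with $\|q^{-1/2}-1\|_t\leq3\|Y\|_t$. So $E=q^{-1/2}(1+Y)$ has determinant $1$, and $\|E-1\|_t\leq5\|Y\|_t\leq K^4\|F\|_t$. The factor $q^{-1/2}$ adds the real scalar $\dw q/(2q)$ to the conjugated system, and the result has trace zero because $\det E=1$. Writing $G=f+ge_m\sigma$, we conclude that $E$ conjugates $i\rho_m+B+F$ to
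\[
i\rho_m+B+i\im f+ge_m\sigma .
\]
Let $B^+=B+i\im\hat f(0)+\hat g(0)e_m\sigma$, and let $F^+$ be what remains of $i\im f+ge_m\sigma$. Then $\|B^+-B\|_t+\|F^+\|_t\leq\|G\|_t$. Since $\Pi G=0$, the harmonics of the two components of $F^+$ are of the form $k$ or $k+m$ with $|k|>N+|m|$. They all have order greater than $N$.
\end{proof}

\section{Inductive step}

Starting from $m_0=0$, $B_0=A_0$ and $F_0$, we construct systems $i\rho_{m_n}+B_n+F_n$ with $B_n\in\NF_{m_n}$ and
\begin{equation}\label{eq:hyp}
|m_n|\leq N_n,\qquad \|B_n\|_{r_n}\leq M-2^{-n},\qquad \|F_n\|_{r_n}\leq K_n^{-6}.
\end{equation}
This holds for $n=0$: by \eqref{eq:equiv} and \eqref{eq:small}, $\|A_0\|_{r_0}\leq4\eps_0^{-\gamma/2}\leq M-1$ and $K_0^6\|F_0\|_{r_0}\leq\eps_0^{1-5\gamma}\leq1$.

Assume \eqref{eq:hyp} at rank $n$. If $(m_n,B_n)$ is resonant, we call $n$ a \emph{resonant step}, and Lemma \ref{lem:res} provides $P_n$ and a non-resonant normal form $(m_{n+1},B_n')$. Otherwise let $P_n=1$ and $(m_{n+1},B'_n)=(m_n,B_n)$. In both cases $\|P_n^{-1}F_nP_n\|_t\leq K_n^2\|F_n\|_t$ for $t\leq r_n$, so Lemma \ref{lem:ind} applies to $(m_{n+1},B_n')$ and $P_n^{-1}F_nP_n$. It yields $E_n$, $B_{n+1}$ and $F_{n+1}$ such that $P_nE_n$ conjugates the system of rank $n$ to that of rank $n+1$, and
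\begin{equation}\label{eq:step}
\|E_n-1\|_t\leq K_n^6\|F_n\|_t,\qquad \|B_{n+1}-B_n'\|_t+\|F_{n+1}\|_t\leq2K_n^2\|F_n\|_t\qquad(0<t\leq r_n).
\end{equation}
For $t=r_n$, the last bound is at most $2K_n^{-4}\leq2^{-n-1}$. Since $|m_{n+1}|\leq3N_n$ and $\|B_n'\|_{r_n}\leq\|B_n\|_{r_n}$, the first two conditions in \eqref{eq:hyp} hold at rank $n+1$. Next, $F_{n+1}$ has no harmonic of order $\leq N_n$, and $\|F_{n+1}\|_{r_n}\leq1$. So \eqref{eq:tail}, \eqref{eq:N} and the definition of $r_{n+1}$ give
\begin{equation}\label{eq:decay}
\|F_{n+1}\|_t\leq\eps_{n+1}^{4(r_n-t)/r_0}=K_{n+1}^{-6}\,\eps_{n+1}^{4(r_{n+1}-t)/r_0}\qquad(0<t\leq r_{n+1}).
\end{equation}
The case $t=r_{n+1}$ completes the induction.

Now take $t=s$ in \eqref{eq:step} and \eqref{eq:decay}. As $r_n-s\geq r_0/2$, we obtain
\begin{equation}\label{eq:fast}
\|F_n\|_s\leq\eps_n^2,\qquad \|E_n-1\|_s\leq\eps_n^2,\qquad \|B_{n+1}-B_n'\|_s\leq\eps_n^2\qquad(n\geq1).
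\end{equation}
Since $\|E_0\|_s\leq2$, it follows that every finite product of the norms $\|E_n\|_s$ with distinct indices is at most $4$.

\section{Almost reducibility}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq1$, the map $V_n=P_0E_0\cdots P_{n-1}E_{n-1}$ conjugates $A_0+F_0$ to $i\rho_{m_n}+B_n+F_n$. Write $B_n=ia_n+b_ne_{m_n}\sigma$, and define the \emph{data of rank $n$} by
\[
\bar F_n=V_nF_nV_n^{-1},\qquad \bar A_n=A_0+F_0-\bar F_n,\qquad \psi_n=V_n\,e_{m_n/2},\qquad A_n=ia_n+b_n\sigma .
\]
The systems $\bar A_n$ and $\bar F_n$ are defined on $\T^d$, and by \eqref{eq:rot} $\psi_n$ conjugates $\bar A_n$ to $A_n$.

\medskip
\textbf{Estimates.} Let $p=p(n)$ be the last resonant step strictly before $n$, with $p=0$ if there is none. Then $P_j=1$ for $p<j<n$, and $|m_n|=|m_{p+1}|\leq3N_p$, so that $\lambda(m_n/2)\leq2\Lambda(N_p)$. By \eqref{eq:cons} and \eqref{eq:N},
\[
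\|V_n^{\pm1}\|_s\leq4K_0\cdots K_p\leq4\eps_p^{-3\gamma/4},\qquad
\|e_{m_n/2}^{\pm1}\|_s\leq e^{4\pi s\Lambda(N_p)}=\eps_p^{-32s/r_0}=\eps_p^{-\gamma/8}.
\]
With \eqref{eq:equiv}, \eqref{eq:small} and \eqref{eq:fast}, this gives
\[
|\psi_n^{\pm1}|_s\leq4C\eps_p^{-7\gamma/8}\leq\eps_p^{-\gamma},\qquad
|\bar F_n|_s\leq16C\eps_p^{-3\gamma/2}\eps_n^2\leq\eps_p^{-2\gamma}\eps_n^2\leq\eps_n .
\]
Thus \emph{the data of rank $n$ have properties 1--3 for every $\eps\in[\eps_n,\eps_{p(n)}]$}. Since $p(n)\leq n-1$, these intervals cover $]0,\eps_0]$. It remains to make the choices so that (a) or (b) holds.

\medskip
\textbf{Case of a small constant part.} Suppose that $\|A_n\|\leq\eps_{p(n)}$ for infinitely many resonant steps $n$. Along these steps $p(n)\to\infty$. Using the data of rank $n$ at $\eps=\eps_{p(n)}$, we get (b).

\medskip
\textbf{Reducible case.} Suppose instead that $\|A_n\|>\eps_{p(n)}$ for all but finitely many resonant steps $n$. This includes the case of finitely many resonant steps.

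Consider any $n$ with $p=p(n)\geq1$. We have $B_p'\in i\R$, and $B_j'=B_j$ for $p<j<n$. So \eqref{eq:fast} gives
\begin{equation}\label{eq:offdiag}
\|b_ne_{m_n}\|_s\leq\|B_n-B_p'\|_s\leq\sum_{j\geq p}\eps_j^2\leq2\eps_p^2 .
\end{equation}
For all but finitely many resonant $n$, it follows that $|a_n|\geq\|A_n\|-|b_n|\geq\eps_p/2$. The last assertion of Lemma \ref{lem:res} then gives $\|P_n-1\|_s\leq8\eps_{p(n)}$. Each value $p\geq1$ arises from at most one resonant $n$, so $\sum_n\|P_n-1\|_s<\infty$.

Together with \eqref{eq:fast}, this shows that $V_n$ converges in $U_s$, hence in $\mathcal C^1$, to some $V\in U_s(\T^d,SL(2,\R))$. Consequently
\[
i\rho_{m_n}+B_n=V_n^{-1}\big((A_0+F_0)V_n-\dw V_n\big)-F_n
\]
converges uniformly to a system $L$, and $V$ conjugates $A_0+F_0$ to $L$. If there are finitely many resonant steps, then $m_n$ is eventually equal to some $m$, and $L\in i\rho_m+\NF_m$. If there are infinitely many, then $b_n\to0$ by \eqref{eq:offdiag}, so $L\in i\R$, and we put $m=0$.

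In both cases $\psi=Ve_{m/2}$ conjugates $A_0+F_0$ to a constant $A\in sl(2,\R)$. For all $\eps$ so small that $|\psi^{\pm1}|_s\leq\eps^{-\gamma}$, we choose $\psi_\eps=\psi$, $A_\eps=A$, $\bar A_\eps=A_0+F_0$ and $\bar F_\eps=0$. This gives (a).
\end{proof}

The factor $\gamma$ in $s$ served only to bound the rotation $e_{m_n/2}$. Density of reducible systems does not require that bound, and holds with an arbitrarily small loss of regularity.

\begin{corollary}[Density of reducible systems near a constant]
Let $0<r<r_0$ and $A_0\in sl(2,\R)$. Every system close enough to $A_0$ in $U_{r_0}$ is a limit, in $U_r$, of systems on $\T^d$ which are reducible by maps in $U_r(2\T^d,SL(2,\R))$.
\end{corollary}

\begin{proof}
Choose $\gamma\leq\frac18$ with $r\leq(1-3\gamma)r_0$, so that $r_n-r\geq\gamma r_0$ by \eqref{eq:cons}. Then $\|F_n\|_r\leq\eps_n^{4\gamma}$ for $n\geq1$, by \eqref{eq:decay}. By \eqref{eq:hyp} and \eqref{eq:step} we have $\|E_j\|_r\leq2$, so $\|V_n^{\pm1}\|_r\leq2^n\eps_n^{-\gamma}$. Hence $\|\bar F_n\|_r\leq4^n\eps_n^{2\gamma}\to0$. The systems $\bar A_n$, which are reduced by $\psi_n\in U_r$, therefore converge to $A_0+F_0$.
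\end{proof}

\end{document}
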